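\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\wand}{\mathrel{-\mkern-5mu\ast}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Lg}{\mathsf{SL}(\ast_g,\wand,\ls)}
\newcommand{\Lr}{\mathsf{SL}(\wand,\ls,\reach)}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\reach}{\mathsf{reach}^{+}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\anon}{\bullet}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Deciding the Magic Wand with Lists via Chunk Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that quantifier-free separation logic with list segments, negation, and the magic wand is decidable when the separating conjunction is left out. This answers a question of Demri, Lozes, and Mansutti. Satisfiability is $\PSPACE$-complete, and every satisfiable formula has a model of quadratic size. Both results hold even if separating conjunctions are allowed between guarded formulae, which include symbolic heaps. We further show, by a translation to Presburger arithmetic, that the logic without separating conjunctions remains decidable when a reachability predicate is added. We use the standard semantics throughout and restrict neither the nesting nor the polarity of magic wands.
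\end{abstract}

\section{Introduction}

Separation logic (SL) \cite{IO01,Reynolds02} is a standard assertion language for programs that manipulate pointers. It has two spatial connectives. The separating conjunction $\phi\ast\psi$ splits the heap into two parts. The magic wand $\phi\wand\psi$ states that every extension of the heap by a model of $\phi$ satisfies $\psi$. Together with inductive predicates, the simplest of which is the list segment $\ls$, these connectives give concise specifications of linked data structures.

The three ingredients are hard to automate together. With all boolean connectives and no quantifiers, both $\SL(\ast,\wand)$ and $\SL(\ast,\ls)$ are $\PSPACE$-complete \cite{CYO01,DLM21}. Demri, Lozes, and Mansutti showed that $\SL(\ast,\wand,\ls)$ is undecidable and left open the decidability of the remaining pair, $\SL(\wand,\ls)$ \cite{DLM18,DLM21}. There was reason to expect a negative answer. In first-order SL, the wand alone already has the power of second-order logic \cite{BDL12}, even with two quantified variables \cite{DD16}.

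In this paper, we show that $\SL(\wand,\ls)$ is decidable and no harder than the other two pairs. We do so for a larger logic, in which $\ast$ may be used provided that both operands are \emph{guarded} by list segments and pointers. Negations and wands can be nested freely, also inside the operands of $\ast$.

Formulae of this kind arise in several ways. First, a loop that moves a pointer $y$ along a list from $x$ to $n$ can describe the visited part by $\ls(y,n)\wand\ls(x,n)$ (see \cite{SS15} for this use of wands). By adjunction, the verification condition for one iteration becomes
\[
\ls(y,n)\wand\ls(x,n)\;\models\; y\mapsto z\wand\bigl(\ls(z,n)\wand\ls(x,n)\bigr),
\]
which has lists on both sides of nested wands. Further, for symbolic heaps $A$ and $B$, the weakest $F$ with $A\ast F\models B$ is $A\wand B$. Our procedure can therefore check whether a proposed solution of an abduction problem is the weakest one. Finally, $\neg(A\wand\neg B)$ describes what remains of $B$ after $A$ is removed.

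\paragraph{Contributions.}
We prove that satisfiability, entailment, and model checking for $\SL(\wand,\ls)$ and its guarded extension are $\PSPACE$-complete (Theorem~\ref{thm:pspace}), and that models of quadratic size suffice (Theorem~\ref{thm:small}). The proof cuts a heap into paths, called chunks. The main difficulty is the chunks that no variable refers to: a wand can thread any number of them into a single list. We show that only their number matters, and only up to a threshold that grows \emph{additively} at each wand.

We then add the predicate $\reach$, which also constrains heaps that are not lists. In the presence of $\ast$, list segments and reachability are interdefinable \cite{DLM21}, but those definitions are not available to us. We prove that $\Lr$ is decidable as well (Theorem~\ref{thm:reach}). Here the key fact is that a formula can observe the total size of the large parts of a heap but not their individual sizes.

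\paragraph{Related work.}
The closest work is \cite{DLM21}. It obtains $\PSPACE$ bounds for boolean combinations of formulae of $\SL(\ast,\wand)$ and $\SL(\ast,\reach)$, so lists never occur below a wand. Mansutti \cite{Mansutti18} allows reachability below wands in restricted positions. Both papers use test formulae, which go back to Lozes \cite{Lozes04}. Our transfer lemmas play the role of their composition lemmas.

Other decidability results change the logic. Strong-separation logic \cite{PZ22} supports $\ast$, $\wand$, and $\ls$ in $\PSPACE$ by allowing heaps to be composed only at locations named by variables. Its abstraction also decomposes heaps into chunks and counts the inaccessible ones. Under the standard semantics, chunks can be joined at unnamed locations too, and this is the case that we have to handle. Guarded separation logic \cite{MPZ23} supports user-defined predicates, but it requires guards on negations and wands.

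The observation that list segments can be shortened to two cells goes back to \cite{BCO04}. Dac\'ik, Rogalewicz, Vojnar, and Zuleger \cite{DRVZ24} apply it chunk by chunk to obtain small models for boolean separation logic, which has neither wands nor unguarded negation. We use their reduction of chunks, and our guards extend the singly-linked part of their grammar.

\section{Preliminaries}

\paragraph{Partial functions.}
The domain of a partial function $h$ is denoted by $\dom(h)$. Two partial functions $h$ and $g$ are \emph{disjoint} if their domains are disjoint, and then $h+g$ is their union.

\paragraph{Graphs and paths.}
We view a partial function $h$ on a set as a directed graph with the edges $\ell\to h(\ell)$. If $h(\ell)=\ell'$, then $\ell$ is a \emph{predecessor} of $\ell'$. The length of a path is its number of edges.

\paragraph{Formulae.}
The size $|\phi|$ of a formula is the number of nodes of its syntax tree. Presburger arithmetic is the first-order theory of $(\mathbb N,+)$, which is decidable. Section~\ref{sec:reach} uses the following standard fact about monadic second-order logic (MSO).

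\begin{proposition}\label{prop:parikh}
Let $\Phi(Y_1,\dots,Y_k)$ be an MSO formula over finite structures with one partial function and finitely many unary predicates. The set of vectors $(|Y_1|,\dots,|Y_k|)$ such that $\Phi$ holds in some structure is effectively definable in Presburger arithmetic.
\end{proposition}

To see this, delete one edge from each cycle and mark its target. The result is a labelled forest in which the deleted edges are MSO-definable. MSO-definable sets of finite labelled forests are effectively regular under the usual binary encoding \cite{TW68}. Hence their prefix notations form context-free languages, whose letter counts are effectively semilinear \cite{Parikh66} and thus Presburger-definable \cite{GS66}.

\section{Separation Logic}

\paragraph{Syntax.}
Let $x,y$ range over variables. The logic $\SL(\wand,\ls)$ of \cite{DLM21} is given by
\[
\phi ::= \emp \mid x=y \mid x\hookrightarrow y \mid \ls(x,y)\mid \neg\phi\mid\phi\land\phi\mid\phi\wand\phi .
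\]
We study two extensions. The logic $\Lr$ adds the atoms $\reach(x,y)$. The logic $\Lg$ adds guarded separating conjunctions:
\begin{align*}
\gamma &::= \emp\mid x\mapsto y\mid\ls(x,y)\mid\gamma\ast\gamma\mid\gamma\lor\gamma\mid\gamma\land\phi &&\text{(guards)}\\
\phi &::= \gamma\mid x=y\mid x\hookrightarrow y\mid\neg\phi\mid\phi\land\phi\mid\phi\wand\phi &&\text{(formulae)}
\end{align*}
Every quantifier-free symbolic heap over $\mapsto$ and $\ls$ can be written as a guard.

\paragraph{Memory model.}
Let $\Loc$ be a countably infinite set of locations. A \emph{stack} $s$ maps variables to locations. A \emph{heap} $h$ is a finite partial function from $\Loc$ to $\Loc$. The elements of $\dom(h)$ are its \emph{cells}, and the elements of its image are its \emph{targets}. A location \emph{occurs} in $h$ if it is a cell or a target.

\paragraph{Semantics.}
Fig.~\ref{fig:sem} gives the semantics. It is the standard one, so the extension $g$ in the clause for the wand may share arbitrary locations with $h$, as long as it shares no cell.

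\begin{figure}[t]
\begin{align*}
(s,h)&\models\emp &&\text{iff } \dom(h)=\emptyset\\
(s,h)&\models x=y &&\text{iff } s(x)=s(y)\\
(s,h)&\models x\hookrightarrow y &&\text{iff } h(s(x))=s(y)\\
(s,h)&\models x\mapsto y &&\text{iff } h=\{s(x)\to s(y)\}\\
(s,h)&\models \ls(x,y) &&\text{iff } h=\{\ell_0\to\ell_1,\dots,\ell_{k-1}\to\ell_k\}\text{ for some $k\ge0$ and}\\
&&&\phantom{\text{iff }}\text{distinct $\ell_0,\dots,\ell_k$ with $\ell_0=s(x)$, $\ell_k=s(y)$}\\
(s,h)&\models \reach(x,y) &&\text{iff } h^k(s(x))=s(y)\text{ for some }k\ge1\\
(s,h)&\models \phi\ast\psi &&\text{iff } h=h_1+h_2\text{ with }(s,h_1)\models\phi,\ (s,h_2)\models\psi\\
(s,h)&\models \phi\wand\psi &&\text{iff } (s,h+g)\models\psi\text{ for all $g$ disjoint from $h$}\\
&&&\phantom{\text{iff }}\text{with }(s,g)\models\phi
\end{align*}
\caption{The semantics. The boolean connectives have their classical meaning.}
\label{fig:sem}
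\end{figure}

\paragraph{Named locations.}
No connective changes the stack. We therefore fix a stack $s$ and a set $X$ of $q\ge1$ variables, consider only formulae over $X$, and write $h\models\phi$. The locations in $N=s(X)$ are \emph{named}, and the others are \emph{anonymous}. A \emph{copy} of a heap $g$ is its image $\pi(g)$ under a permutation $\pi$ of $\Loc$ that fixes every named location. The copy is \emph{fresh} for $h$ if none of its anonymous locations occurs in $h$.

\section{Small-Model Property}\label{sec:small}

This section deals with $\Lg$. We assign to each heap a type, which consists of a bounded shape and one counter. We show that the type determines the truth of all formulae, and then we bound the counter. The proofs are in Appendix~\ref{app:small}.

We first set aside the heaps that no extension can turn into a model of a guard. A heap is \emph{tame} if
\begin{description}
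\item[(T1)] no anonymous location has two predecessors,
\item[(T2)] no cycle consists of anonymous locations only, and
\item[(T3)] at most $q$ cells point to named locations.
\end{description}
Otherwise it is \emph{wild}. Every extension of a wild heap is wild.

A \emph{chunk} of a tame heap is a maximal path $\ell_0\to\dots\to\ell_k$, with $k\ge1$, whose inner locations $\ell_1,\dots,\ell_{k-1}$ are anonymous. Thus its \emph{start} $\ell_0$ is named or has no predecessor, and its \emph{end} $\ell_k$ is named or is not a cell. The start and the end may be the same named location. By (T1) and (T2), every edge lies in exactly one chunk.

A chunk is \emph{floating} if its start and end are both anonymous, and \emph{anchored} otherwise. At most $q$ chunks have a named start and, by (T3), at most $q$ have a named end. So there are at most $2q$ anchored chunks. The \emph{kind} of an anchored chunk is the triple $(\ell_0,\ell_k,\min(k,2))$, with an anonymous endpoint replaced by the symbol $\anon$. All floating chunks are of one further kind.

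\begin{definition}[Types]
The \emph{base} of a heap $h$ is its restriction to named cells, with anonymous targets replaced by $\anon$, together with a flag saying whether $h$ has an anonymous cell. The \emph{shape} $\sigma(h)$ consists of the base, the information whether $h$ is tame, and, if it is, the multiset of the kinds of its anchored chunks. We let $c(h)$ be the number of floating chunks if $h$ is tame, and $0$ otherwise. Finally, $\type(h)=(\sigma(h),c(h))$.
\end{definition}

Copies have equal types, and the base of $h+g$ is determined by the bases of $h$ and $g$. The type of $h+g$, in contrast, depends on how the two heaps meet. The next lemma says that every way of meeting $h$ is also available for any other heap of the same type.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $h$ and $g$ be disjoint, and let $\type(h')=\type(h)$. Then there is a copy $g'$ of $g$, disjoint from $h'$, with $\type(h'+g')=\type(h+g)$.
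\end{lemma}

This handles the wand. For the separating conjunction, call a heap \emph{closed} if it is tame and both endpoints of each of its chunks are named. Guards can split a heap only along such chunks.

\begin{lemma}\label{lem:closed}
If $h_1$ and $h_2$ are disjoint and closed, then $h_1+h_2$ is closed, and its chunks are those of $h_1$ and those of $h_2$. Every model of a guard is closed.
\end{lemma}

\begin{theorem}\label{thm:invariance}
Heaps of the same type satisfy the same formulae of $\Lg$.
\end{theorem}

\paragraph{Counting floating chunks.}
It remains to bound the counter. The counter constrains the extensions of a heap: to complete $k$ floating chunks to a list between two named locations, an extension needs at least $k+1$ chunks. For $a\ge1$, we write $h\approx_a h'$ if $\sigma(h)=\sigma(h')$ and $\min(c(h),a)=\min(c(h'),a)$.

Suppose that $h$ has many floating chunks and that $h+g$ is tame. Then either $g$ has many chunks to connect them, or $h+g$ has many floating chunks. In both cases, one more or one fewer goes unnoticed.

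\begin{lemma}[Pumping]\label{lem:pump}
Let $a,b\ge1$ and $m=a+b+4q$. Let $h$ and $g$ be disjoint with $c(h)\ge m$. For every $c'\ge m$, there are disjoint heaps $h'$ and $g'$ with
\[
\type(h')=(\sigma(h),c'),\qquad g'\approx_a g,\qquad h'+g'\approx_b h+g .
\]
\end{lemma}

We define the \emph{threshold} $\theta(\phi)$ to be $1$ for atoms and for separating conjunctions. For a boolean combination, it is the maximum of the thresholds of the operands. For a wand, we let
\[
\theta(\phi\wand\psi)=\theta(\phi)+\theta(\psi)+4q .
\]
By induction, $\theta(\phi)\le(4q+1)|\phi|$.

\begin{theorem}\label{thm:threshold}
If $h\approx_{\theta(\phi)}h'$, then $h\models\phi$ iff $h'\models\phi$.
\end{theorem}

Every type $(\sigma,c)$ of a heap has a \emph{representative} with at most $4q+c$ cells. For a tame heap, shorten each anchored chunk to at most two cells and each floating chunk to one. A wild heap without anonymous cells has at most $q$ cells and represents itself. For any other wild heap, keep the named cells, add one anonymous self-loop, and redirect the anonymous targets of the named cells to it. Combining this with Theorem~\ref{thm:threshold} gives the following.

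\begin{theorem}[Small-model property]\label{thm:small}
Every satisfiable formula $\phi$ of $\Lg$ has a model with at most $4q+(4q+1)|\phi|$ cells.
\end{theorem}

\section{Decision Procedure}\label{sec:procedure}

We now turn the results above into an algorithm for $\Lg$. The proofs are in Appendix~\ref{app:complexity}.

\subsection{Evaluation on Small Heaps}

A wand quantifies over infinitely many extensions, so a bound on models is not enough. We also need a bound on the extensions. It comes from Lemma~\ref{lem:pump} with the roles of the two heaps exchanged.

\begin{lemma}[Small extensions]\label{lem:extension}
If $h\not\models\phi\wand\psi$, then there is a heap $g$, disjoint from $h$, such that $g\models\phi$, $h+g\not\models\psi$, and $g$ has at most $4q+M$ cells, where
\[
M=\max\bigl(\theta(\phi),\;c(h)+1+\theta(\psi)+4q\bigr).
\]
\end{lemma}

To evaluate a formula $\chi$ on a heap $h$, our procedure first replaces $h$ by a representative of the type $(\sigma(h),\min(c(h),\theta(\chi)))$. It then proceeds according to the form of $\chi$.
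\begin{itemize}
\item Atoms are checked directly, and boolean combinations recursively.
\item For a separating conjunction, it tries all splits of $h$.
\item For a wand, it tries all extensions within the bound of Lemma~\ref{lem:extension}. Their locations are taken from $N$, from the locations occurring in $h$, and from a pool of $2(4q+M)$ further locations.
\end{itemize}

\subsection{Complexity}

\begin{theorem}\label{thm:pspace}
Satisfiability, entailment, and model checking are $\PSPACE$-complete, both for $\SL(\wand,\ls)$ and for $\Lg$.
\end{theorem}

The upper bound holds because every heap that the procedure builds has $O(q|\chi|)$ cells. The lower bound is the reduction from quantified boolean formulae of \cite{CYO01}, which we recall in the appendix.

\section{Adding Reachability}\label{sec:reach}

We now consider $\Lr$. The proofs are in Appendix~\ref{app:reach}. We can no longer treat wild heaps as a dead end, because an extension may point into the middle of $h$ and thereby affect $\reach$. Moreover, distinct dangling pointers of the extension need distinct cells of $h$ to point to, so the number of cells becomes relevant. We therefore refine types by recording where the cells lead.

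The \emph{exit} of a cell $\ell$ of $h$ is the first location among $h(\ell),h^2(\ell),\dots$ that is not an anonymous cell of $h$. If there is no such location, the exit is $\infty$. The heap has one \emph{block} for each $z$ that is named, or equal to $\infty$, or an anonymous target that is not a cell. This block consists of the cells with exit $z$. It may be empty, and we call $z$ its exit.

The \emph{weight} $w(B)$ of a block $B$ is its number of anonymous cells. Its \emph{label} is the pair consisting of its exit, replaced by $\anon$ if it is an anonymous location, and its set of named cells. Let $T=q+3$. A block is \emph{heavy} if its weight is at least $T$, and \emph{light} otherwise.

\begin{definition}[Similarity]
The \emph{profile} of $h$ consists of $|\dom(h)|$ and the multiset of pairs $(\text{label of }B,\ \min(w(B),T))$ over all blocks $B$. We write $h\sim h'$ if the two heaps have the same type and the same profile.
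\end{definition}

Similar heaps have the same total weight of heavy blocks, but this weight may be distributed differently. An extension that uses many cells of one heavy block of $h$ may thus find too few in the corresponding block of $h'$. We show that the surplus can always be moved to another heavy block without any visible effect.

\begin{lemma}[Transfer with reachability]\label{lem:transfer2}
Let $h$ and $g$ be disjoint, and let $h'\sim h$. Then there is a copy $g'$ of $g$, disjoint from $h'$, with $h'+g'\sim h+g$.
\end{lemma}

\paragraph{Translation to Presburger arithmetic.}
Call a block \emph{free} if its label is $(\anon,\emptyset)$. At most $2q+1$ blocks are not free. We describe the $\sim$-class of $h$ by $\code(h)$, which has two parts:
\begin{itemize}
\item a \emph{finite part}, consisting of $\sigma(h)$ and the labels and truncated weights of the blocks that are not free;
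\item the vector $(n_1,\dots,n_T,|\dom(h)|)$, where $n_i$ is the number of free blocks $B$ with $\min(w(B),T)=i$.
\end{itemize}
The free blocks of a tame heap are its floating chunks, so $c(h)=n_1+\dots+n_T$ for tame $h$. Hence $h\sim h'$ iff $\code(h)=\code(h')$. There are finitely many possible finite parts. We number them and treat codes as vectors of natural numbers. Let
\[
\Comp=\{(\code(h),\code(g),\code(h+g))\mid h,g\text{ disjoint}\}.
\]

\begin{lemma}\label{lem:comp}
The relation $\Comp$ is effectively definable in Presburger arithmetic.
\end{lemma}

We translate each formula $\phi$ to a Presburger formula $\widehat\phi(\tau)$ about codes. Atoms are conditions on the finite part and on whether $c(h)=0$. The translation commutes with the boolean connectives, and
\[
\widehat{\phi\wand\psi}(\tau)\;=\;\forall\tau_1,\tau_2.\ \Comp(\tau,\tau_1,\tau_2)\land\widehat\phi(\tau_1)\rightarrow\widehat\psi(\tau_2).
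\]

\begin{theorem}\label{thm:reach}
For every formula $\phi$ of $\Lr$ and every heap $h$, we have $h\models\phi$ iff $\widehat\phi(\code(h))$ holds. Consequently, satisfiability, entailment, and model checking for $\Lr$ are decidable.
\end{theorem}

\section{Conclusions and Future Work}

We have shown that the undecidability of $\SL(\ast,\wand,\ls)$ needs all three of its ingredients. Without $\ast$, or with guards on $\ast$, the logic is $\PSPACE$-complete and has small models. Without $\ast$, it remains decidable when reachability is added.

We have not determined the complexity of $\Lr$. Our two extensions also do not combine directly: a guarded conjunction can separate two chunks of one block, and profiles do not record their individual lengths. It would further be interesting to extend the counting argument to doubly-linked and nested lists.

\begin{thebibliography}{99}

\bibitem{BCO04} Berdine, J., Calcagno, C., O'Hearn, P.W.: A decidable fragment of separation logic. In: FSTTCS (2004)

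\bibitem{BDL12} Brochenin, R., Demri, S., Lozes, E.: On the almighty wand. Information and Computation \textbf{211} (2012)

\bibitem{CYO01} Calcagno, C., Yang, H., O'Hearn, P.W.: Computability and complexity results for a spatial assertion language for data structures. In: FSTTCS (2001)

\bibitem{DRVZ24} Dac\'ik, T., Rogalewicz, A., Vojnar, T., Zuleger, F.: Deciding boolean separation logic via small models. In: TACAS (2024). arXiv:2403.18999

\bibitem{DD16} Demri, S., Deters, M.: Expressive completeness of separation logic with two variables and no separating conjunction. ACM Trans. Comput. Logic \textbf{17}(2) (2016)

\bibitem{DLM18} Demri, S., Lozes, E., Mansutti, A.: The effects of adding reachability predicates in propositional separation logic. In: FoSSaCS (2018)

\bibitem{DLM21} Demri, S., Lozes, E., Mansutti, A.: The effects of adding reachability predicates in quantifier-free separation logic. ACM Trans. Comput. Logic \textbf{22}(2) (2021). arXiv:1810.05410

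\bibitem{GS66} Ginsburg, S., Spanier, E.H.: Semigroups, Presburger formulas, and languages. Pacific J. Math. \textbf{16}(2) (1966)

\bibitem{IO01} Ishtiaq, S., O'Hearn, P.W.: BI as an assertion language for mutable data structures. In: POPL (2001)

\bibitem{Lozes04} Lozes, E.: Separation logic preserves the expressive power of classical logic. In: SPACE (2004)

\bibitem{Mansutti18} Mansutti, A.: Extending propositional separation logic for robustness properties. In: FSTTCS (2018)

\bibitem{MPZ23} Matheja, C., Pagel, J., Zuleger, F.: A decision procedure for guarded separation logic: complete entailment checking for separation logic with inductive definitions. ACM Trans. Comput. Logic \textbf{24}(1) (2023)

\bibitem{PZ22} Pagel, J., Zuleger, F.: Strong-separation logic. ACM Trans. Program. Lang. Syst. \textbf{44}(3) (2022)

\bibitem{Parikh66} Parikh, R.J.: On context-free languages. J. ACM \textbf{13}(4) (1966)

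\bibitem{Reynolds02} Reynolds, J.C.: Separation logic: a logic for shared mutable data structures. In: LICS (2002)

\bibitem{SS15} Schwerhoff, M., Summers, A.J.: Lightweight support for magic wands in an automatic verifier. In: ECOOP (2015)

\bibitem{TW68} Thatcher, J.W., Wright, J.B.: Generalized finite automata theory with an application to a decision problem of second-order logic. Math. Systems Theory \textbf{2}(1) (1968)

\end{thebibliography}

\appendix

\section{Proof of Small-Model Property}\label{app:small}

We first describe how two tame heaps can meet.

\begin{lemma}[Junctions]\label{lem:junction}
Let $h$ and $g$ be disjoint and tame, and let $h+g$ satisfy (T1). Then every anonymous location that occurs in both heaps is the end of a chunk of one of them and the start of a chunk of the other.
\end{lemma}

\begin{proof}
The location is not a cell of both heaps, by disjointness. It is not a target of both, by (T1). So in one heap it is a target but not a cell, and in the other it is a cell but not a target. \qed
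\end{proof}

We call these locations \emph{junctions}. Joining the chunks of $h$ and $g$ at the junctions gives sequences and cycles in which chunks of the two heaps alternate. The cycles are exactly the violations of (T2). If $h+g$ is tame, then the maximal sequences are its chunks.

\begin{proof}[Lemma~\ref{lem:transfer}]
The heaps $h$ and $h'$ have the same base. Hence $h'$ and any copy $g'$ of $g$ have no named cell in common, and if they are disjoint, then $h'+g'$ has the same base as $h+g$. In particular, the two unions have the same type whenever both are wild.

\emph{Case 1: $h$ or $g$ is wild, or $h+g$ violates (T3).} Let $g'$ be fresh for $h'$. The number of cells of a tame heap that point to named locations is its number of chunks with a named end, which is determined by its type. So $h'+g'$ is wild too.

In the other cases, $h$, $h'$, and $g$ are tame. We fix any bijection between the chunks of $h$ and those of $h'$ that preserves kinds, and we call matched chunks \emph{partners}.

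\emph{Case 2: $h+g$ satisfies (T1) and (T3).} By Lemma~\ref{lem:junction}, the anonymous locations shared by $h$ and $g$ are junctions. Let $\pi$ send each junction to the corresponding endpoint of the partner chunk in $h'$. Let it send all other anonymous locations of $g$ to distinct anonymous locations that do not occur in $h'$. The anonymous endpoints of the chunks of a tame heap are pairwise distinct, so $\pi$ extends to a permutation.

The copy $g'=\pi(g)$ is disjoint from $h'$, and $h'+g'$ arises from $h+g$ by replacing each chunk of $h$ with its partner. Thus both unions satisfy (T1) and (T3), and either both or neither satisfy (T2). If they are tame, then their chunks correspond and have the same named endpoints. A sequence consisting of one chunk keeps its kind. A longer sequence has length at least two in both unions. So the types are equal.

\emph{Case 3: $h+g$ violates (T1).} Some anonymous location $z$ is a target of both $h$ and $g$. We choose an anonymous target $z'$ of $h'$ as follows. If $z$ is the end of a chunk of $h$, let $z'$ be the end of its partner. Then $z'\notin\dom(h')$. Otherwise $z$ is an inner location of a chunk of $h$, and so $z\notin\dom(g)$. The partner is then floating or has length at least two, and we let $z'$ be any of its anonymous targets.

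Let $\pi$ send $z$ to $z'$ and all other anonymous locations of $g$ to anonymous locations that do not occur in $h'$. In both subcases, $g'=\pi(g)$ is disjoint from $h'$, and $z'$ has two predecessors in $h'+g'$. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:closed}]
Every anonymous location occurring in a closed heap is one of its cells. Hence $h_1$ and $h_2$ share no anonymous location, and $h_1+h_2$ satisfies (T1) and (T2). Their chunks start at distinct named cells, so there are at most $q$ of them, which gives (T3). This proves the first claim. The models of $\emp$, $x\mapsto y$, and $\ls(x,y)$ are closed, and the second claim follows by induction on guards. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:invariance}]
Let $\type(h)=\type(h')$. We proceed by induction on the formula.
\begin{itemize}
\item The atom $x=y$ does not depend on the heap. The atoms $\emp$, $x\hookrightarrow y$, and $x\mapsto y$ are determined by the base. The atom $\ls(x,y)$ holds iff the heap is closed and its chunks, read as edges between named locations, form a simple path from $s(x)$ to $s(y)$. This is determined by the type.
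\item Boolean combinations follow from the induction hypothesis.
\item Let $h=h_1+h_2$, where $h_i\models\gamma_i$. By Lemma~\ref{lem:closed}, the three heaps are closed and the split partitions the chunks of $h$. Partition the chunks of $h'$ into $h_1'$ and $h_2'$ with the same kinds. The kinds of the chunks of a closed heap determine its base, so $\type(h_i')=\type(h_i)$. Hence $h'\models\gamma_1\ast\gamma_2$.
\item Let $h\not\models\phi\wand\psi$, with $g\models\phi$ and $h+g\not\models\psi$. Take $g'$ from Lemma~\ref{lem:transfer}. By the induction hypothesis, $g'\models\phi$ and $h'+g'\not\models\psi$. Hence $h'\not\models\phi\wand\psi$.
\end{itemize}
The converse implications are symmetric. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:pump}]
The heap $h$ is tame, since $c(h)>0$. Adding or deleting floating chunks does not change its shape as long as at least one remains. Let $u=h+g$.

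\emph{The union is wild.} Take any $h'$ of type $(\sigma(h),c')$. If $g$ is wild or $u$ violates (T3), let $g'$ be a copy of $g$ that is fresh for $h'$. Otherwise $u$ violates (T1) or (T2), and so $g$ has an anonymous target $z$. Let $g'$ be a copy in which $z$ becomes the end of a floating chunk of $h'$ and whose other anonymous locations do not occur in $h'$. In both cases, $h'+g'$ is defined, is wild, and has the same base as $u$.

\emph{The union is tame.} Since $\approx_a$ and $\approx_b$ are transitive, it suffices to treat $c'=c(h)+1$ and, when $c(h)>m$, $c'=c(h)-1$. The chunks of $u$ are alternating sequences of chunks of $h$ and $g$, which we call \emph{pieces}. We will insert or delete floating pieces and keep the alternation. After such an edit, we rename anonymous locations so that consecutive pieces again meet at a junction. This yields disjoint tame heaps $h'$ and $g'$ with a tame union.

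The edits do not affect the kinds of anchored pieces. They do not affect the bases either: $h'$ still has a floating chunk, and we change $c(g)$ only when its old and new values are both at least $a\ge1$.

\emph{Adding a chunk.} If $c(u)\ge b$, add a floating piece to $h$ as a new sequence on its own.

Suppose now that $c(u)<b$. In each sequence, the pieces of $h$ outnumber those of $g$ by at most one. Therefore
\[
a+b+4q\le c(h)\le(c(g)+2q)+(c(u)+2q),
\]
which gives $c(g)>a$. Since $c(h)>c(u)$, some floating piece of $h$ is not alone in its sequence, so a junction exists. Insert two floating pieces at this junction, one of $h$ and one of $g$. The sequence keeps its kind, because its length is at least two before and after. Thus $g'\approx_a g$, and the type of the union is unchanged.

\emph{Deleting a chunk.} Call a floating piece of $h$ \emph{remote} if all its neighbours in its sequence are floating. The heap $g$ has at most $2q$ anchored pieces, and each has at most one neighbour. As $c(h)>m$, more than $a+b$ pieces are remote. Hence one of the following cases applies.
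\begin{enumerate}
\item Some remote piece has exactly one neighbour. Delete it.
\item More than $b$ remote pieces have no neighbour. Then $c(u)>b$. Delete one of them.
\item More than $a$ remote pieces have two neighbours. They are followed by distinct floating pieces of $g$, so $c(g)>a$. Delete one of them together with the piece that follows it.
\end{enumerate}
In case~2, $g$ keeps its type and $c(u)$ stays at least $b$. In cases~1 and~3, the edited sequence retains a floating neighbour of the deleted piece, so it does not disappear. Its named endpoints are unchanged. If it has one, then it also retains an anchored piece, and its length is at least two before and after. So the type of the union is unchanged. Finally, $c(g)$ changes only in case~3, where it stays at least $a$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:threshold}]
We proceed by induction on $\phi$. If $c(h)=c(h')$, then Theorem~\ref{thm:invariance} applies. So assume that both counters are at least $\theta(\phi)\ge1$.

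Neither heap is closed. Hence $\ls(x,y)$ and every separating conjunction are false in both. The other atoms are determined by the stack and the base. Boolean combinations follow from the induction hypothesis.

Let $\phi=\phi_1\wand\phi_2$, and suppose that $g\models\phi_1$ and $h+g\not\models\phi_2$. Apply Lemma~\ref{lem:pump} with $a=\theta(\phi_1)$, $b=\theta(\phi_2)$, and $c'=c(h')$. It gives disjoint heaps $h''$ and $g''$ with $\type(h'')=\type(h')$, $g''\approx_a g$, and $h''+g''\approx_b h+g$. By the induction hypothesis, $g''\models\phi_1$ and $h''+g''\not\models\phi_2$. So $h''\not\models\phi$, and $h'\not\models\phi$ by Theorem~\ref{thm:invariance}. The converse is symmetric. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:small}]
Let $h\models\phi$. Deleting floating chunks of $h$ shows that some heap has the type $(\sigma(h),\min(c(h),\theta(\phi)))$. A representative of this type satisfies $\phi$ by Theorem~\ref{thm:threshold} and has at most $4q+\theta(\phi)$ cells. \qed
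\end{proof}

\section{Complexity of Satisfiability}\label{app:complexity}

\begin{proof}[Lemma~\ref{lem:extension}]
Let $g_0\models\phi$ and $h+g_0\not\models\psi$. We first find disjoint heaps $h_1$ and $g_1$ with
\[
\type(h_1)=\type(h),\qquad g_1\models\phi,\qquad h_1+g_1\not\models\psi,\qquad c(g_1)\le M .
\]
If $c(g_0)\le M$, take $h$ and $g_0$. Otherwise apply Lemma~\ref{lem:pump} with $g_0$ as the pumped heap, $a=c(h)+1$, $b=\theta(\psi)$, and $c'=M$. The relation $h_1\approx_a h$ forces equal types, because $c(h)<a$. The two claims about satisfaction follow from Theorem~\ref{thm:threshold}, using $M\ge\theta(\phi)$.

Let $g_2$ be a representative of $\type(g_1)$. It has at most $4q+M$ cells. By Lemma~\ref{lem:transfer}, there is a copy $h_2$ of $h_1$ with $\type(h_2+g_2)=\type(h_1+g_1)$. By the same lemma, there is a copy $g$ of $g_2$ with $\type(h+g)=\type(h_2+g_2)$. Theorem~\ref{thm:invariance} gives $g\models\phi$ and $h+g\not\models\psi$. \qed
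\end{proof}

\begin{proof}[Theorem~\ref{thm:pspace}]
\emph{Upper bound.} The procedure of Section~\ref{sec:procedure} is correct by Theorem~\ref{thm:threshold} and Lemma~\ref{lem:extension}. The pool of locations is large enough, since an extension with $k$ cells involves at most $2k$ locations, and renaming those outside $N$ and $h$ does not change any type.

Types and representatives are computable in polynomial time. On an input formula $\chi$, every call normalises its heap to $O(q|\chi|)$ cells, so $M=O(q|\chi|)$. A call stores this heap and one split or extension at a time, and the recursion depth is at most $|\chi|$. So model checking needs polynomial space.

For satisfiability, enumerate the equality patterns of the variables and the heaps within the bound of Theorem~\ref{thm:small}. An entailment $\phi\models\psi$ holds iff $\phi\land\neg\psi$ is unsatisfiable.

\emph{Lower bound.} Let $F$ be a closed quantified boolean formula built with $\neg$, $\land$, and $\forall$, in which each of $p_1,\dots,p_k$ is quantified once. We use the variables $x_1,\dots,x_k,z$. Let $R$ commute with the boolean connectives, and put
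\begin{align*}
R(p_i)&=x_i\hookrightarrow z,\\
R(\forall p_i.\,F')&=\bigl(\emp\lor(x_i\hookrightarrow z\land\ls(x_i,z))\bigr)\wand R(F'),
\end{align*}
where $\lor$ is an abbreviation. Suppose that the variables have distinct values. Then the left operand of this wand has exactly two models, the empty heap and $\{s(x_i)\to s(z)\}$. When evaluation starts from the empty heap, both are disjoint from the current heap. Hence $F$ is true iff the empty heap satisfies $R(F)$.

This proves hardness of model checking for $\SL(\wand,\ls)$. Conjoining $\emp$ and the disequalities between the variables proves hardness of satisfiability, and hardness of entailment follows by complementation. \qed
\end{proof}

\section{Translation Correctness}\label{app:reach}

\begin{proof}[Lemma~\ref{lem:transfer2}]
Fix a bijection $\beta$ from the blocks of $h$ to those of $h'$ that preserves labels and truncated weights. The two heaps have the same named cells and the same size, and corresponding light blocks have equal weights. Therefore
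\begin{equation}\label{eq:total}
\sum_{B\text{ heavy}}w(B)=\sum_{B\text{ heavy}}w(\beta B).
\end{equation}

\emph{Step 1: placements.} A \emph{landing point} is an anonymous cell of $h$ that occurs in $g$. It is not a cell of $g$, so it is the exit of exactly one block of $g$. A \emph{placement} $p$ assigns a block of $h$ to each landing point. The \emph{initial} placement $p_0$ assigns the block that contains the point.

A placement $p$ defines a graph whose nodes are the blocks of $h$ and the blocks of $g$:
\begin{itemize}
\item if the exit of a block $B$ of $h$ is an anonymous cell of $g$, then $B$ has an edge to the block of $g$ containing that cell;
\item if the exit $z$ of a block $D$ of $g$ is a landing point, then $D$ has an edge to $p(z)$.
\end{itemize}
Every node has at most one outgoing edge. The \emph{outcome} of a node is the exit of the last block on the path starting at that node, or $\infty$ if the path is infinite. The \emph{class} of an outcome is the set of nodes with that outcome. The set of possible outcomes does not depend on $p$. Under $p_0$, the exit of a cell in $h+g$ is the outcome of its block. So the blocks of $h+g$ are the unions of the classes.

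We say that $p$ is \emph{faithful} if, for each outcome, its classes under $p$ and $p_0$ contain the same named cells, and they are either equal or both contain a heavy block of $h$. We say that $p$ \emph{fits} if it assigns at most $w(\beta B)$ landing points to each block $B$.

A permutation $\pi$ that fixes the named locations \emph{realises} $p$ if, on the anonymous locations of $g$, it sends
\begin{itemize}
\item the exit of a block $B$ of $h$ to the exit of $\beta B$,
\item each landing point $z$ to an anonymous cell of $\beta(p(z))$, and
\item every other location to one that does not occur in $h'$.
\end{itemize}
If $p$ fits, then such a permutation exists, and the images of the landing points can be any distinct anonymous cells of the prescribed blocks. The copy $g'=\pi(g)$ is disjoint from $h'$. Moreover, $\beta$ and $\pi$ map the graph of $p$ isomorphically onto the graph of the initial placement for $h'$ and $g'$. They also preserve which blocks share an exit.

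Suppose in addition that $p$ is faithful. Then the blocks of $h+g$ and $h'+g'$ correspond and have the same labels. A class without a heavy block of $h$ consists of the same nodes under both placements, so the two blocks have equal weights. For any other class, both blocks are heavy. The unions also have the same size. Hence:

\begin{quote}
($\dagger$) If $\pi$ realises a faithful placement, then $h'+\pi(g)$ and $h+g$ have the same profile.
\end{quote}

\emph{Step 2: rebalancing.} We show that some faithful placement fits, even if one prescribed landing point must keep its initial block. We start with $p_0$ and repeatedly move a landing point from one heavy block to another, preserving faithfulness.

Suppose that a block $B$ is assigned more than $w(\beta B)$ points. Light blocks keep their initial points, which fit, so $B$ is heavy. Hence it is assigned at least $T+1=q+4$ points. The total number of points assigned to heavy blocks is at most the left-hand side of \eqref{eq:total}. So some heavy block $C\ne B$ is assigned fewer than $w(\beta C)$ points.

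For each block $D$ of $g$ with an edge to $B$, let $W(D)$ be the set of nodes whose path reaches $B$ after at least one step and, the first time it does so, comes from $D$. These sets are pairwise disjoint, and there are at least $q+4$ of them. We discard $D$ if
\begin{itemize}
\item $W(D)$ contains a block with a named cell (at most $q$ choices of $D$),
\item $W(D)$ contains $B$ or $C$ (at most two choices), or
\item the exit of $D$ is the prescribed point (at most one choice).
\end{itemize}
Some $D$ remains. We reassign its exit from $B$ to $C$.

Before the move, the path of a node outside $W(D)$ does not visit $D$. Indeed, it could do so only after visiting $B$, and the last visit to $B$ before the first visit to $D$ would show that $B\in W(D)$. So all nodes outside $W(D)$, including $B$ and $C$, keep their outcomes. The nodes of $W(D)$ move from the class of $B$ to the class of $C$, and they contain no named cell. These two classes contain the heavy blocks $B$ and $C$ both before and after the move. Thus the new placement is faithful.

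Each move decreases the total number of points in excess of the capacities $w(\beta B)$. So we reach a faithful placement that fits.

\emph{Step 3: preserving the type.} The two unions have the same base. It remains to choose $\pi$ so that the rest of the type is preserved too.

\emph{Suppose that $h+g$ is tame.} In a tame heap, a block with a named exit $v$ consists of the chunks that end in $v$. A block with an anonymous exit is a single chunk, which is either floating or the only chunk starting at the named cell in its label. Since $h$ and $h'$ have the same type, there is a kind-preserving bijection of chunks that maps the chunks of each block $B$ to those of $\beta B$.

Use this bijection in Case~2 of the proof of Lemma~\ref{lem:transfer}. The resulting permutation preserves the type of the union. It sends exits to the corresponding exits. It sends landing points, which are starts of chunks, to the starts of their partners. So it realises $p_0$, and ($\dagger$) applies.

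\emph{Suppose that $h+g$ is wild.} We take a faithful placement that fits and a permutation that realises it. By ($\dagger$), we only need $h'+g'$ to be wild. This is automatic if $h$ or $g$ is wild, or if $h+g$ violates (T3). It is also automatic if $h+g$ violates (T2), since (T2) fails exactly when the block with exit $\infty$ has positive weight.

In the remaining case, $h$ and $g$ are tame and some anonymous location $z$ is a target of both. If $z\notin\dom(h)$, then $z$ is the exit of a block $B$ of $h$, and $\pi(z)$ is the exit of $\beta B$. So $\pi(z)$ is a target of both $h'$ and $g'$, and (T1) fails.

Otherwise $z$ is a landing point in some block $B$, and we prescribe it in Step~2. In a tame heap, the anonymous cells of a block that have no predecessor are the anonymous starts of its chunks. Their number $r$ is determined by the type and the label, and $r\le q<T$. As $z$ has a predecessor in $h$, we have $w(B)>r$, and therefore $w(\beta B)>r$. So $\beta B$ contains an anonymous cell with a predecessor in $h'$. We choose this cell as $\pi(z)$, and again (T1) fails. \qed
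\end{proof}

\begin{proof}[Lemma~\ref{lem:comp}]
Represent a pair of disjoint heaps $h,g$ by the finite structure whose universe consists of $N$ and the locations occurring in $h+g$. It has the partial function $h+g$, a predicate for $\dom(h)$, and a singleton predicate for each named location. The class of these structures is MSO-definable, and so are the three heaps $h$, $g$, and $h+g$ within them.

Reachability through anonymous cells is MSO-definable. Hence so are tameness, chunks, exits, and blocks. The finite part of a code compares numbers of chunks, lengths, and weights with constants only. So each of its possible values is defined by an MSO sentence.

Each numerical entry of a code is the cardinality of an MSO-definable set: $n_i$ counts the exits of the free blocks of truncated weight $i$, and the last entry counts the cells. We apply Proposition~\ref{prop:parikh} to each of the finitely many triples of finite parts and take the disjunction. \qed
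\end{proof}

\begin{proof}[Theorem~\ref{thm:reach}]
We prove the equivalence by induction on $\phi$. The atoms other than $\reach$ are determined by the type, as shown in the proof of Theorem~\ref{thm:invariance}. The labels of the blocks give the exit of each named cell. The atom $\reach(x,y)$ holds iff $s(y)$ is reached from $s(x)$ by a nonempty sequence of steps, each leading from a named cell to its exit. So it is determined by the finite part. Boolean combinations follow from the induction hypothesis.

Consider $\phi\wand\psi$, and let $\tau=\code(h)$. Every extension $g$ of $h$ gives a triple $(\tau,\code(g),\code(h+g))\in\Comp$. Conversely, let $(\tau,\tau_1,\tau_2)\in\Comp$ be witnessed by heaps $h_0$ and $g_0$. Then $h\sim h_0$. By Lemma~\ref{lem:transfer2}, there is a copy $g$ of $g_0$, disjoint from $h$, with $\code(g)=\tau_1$ and $\code(h+g)=\tau_2$. So the quantifier in $\widehat{\phi\wand\psi}(\tau)$ ranges over exactly the pairs $(\code(g),\code(h+g))$ for extensions $g$ of $h$. The claim follows from the induction hypothesis.

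Codes are computable, so model checking is decidable. A vector $\tau$ is a code iff $\exists\tau_1,\tau_2.\ \Comp(\tau,\tau_1,\tau_2)$ holds. Up to a permutation of $\Loc$, the stack on $X$ is determined by its equality pattern. Hence $\phi$ is satisfiable iff, for one of the finitely many patterns, the Presburger sentence
\[
\exists\tau,\tau_1,\tau_2.\ \Comp(\tau,\tau_1,\tau_2)\land\widehat\phi(\tau)
\]
is true. Entailment reduces to unsatisfiability as before. \qed
\end{proof}

\end{document}
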